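\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
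\newcommand{\cH}{\mathcal H}
\newcommand{\rd}{\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\title{$\Spin(7)$--instantons and Cayley submanifolds with double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $\Spin(7)$--instantons which concentrate along an immersed Cayley submanifold with transverse double points. This extends Walpuski's gluing theorem for embedded Cayley submanifolds. The two bubbles meeting at a double point are assumed to have commuting, or nearly commuting, holonomy. Negative double points are then unobstructed at all angles. Positive ones impose matching conditions, which we count in general and compute for $\Sp(k)$--instantons of charge one. An example shows that the theorem is false without conditions at the double points.
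\end{abstract}

\section{Introduction}

A connection $A$ over a $\Spin(7)$--manifold $(X,\Phi)$ is a \textbf{$\Spin(7)$--instanton} if
\[
 *(F_A\wedge\Phi)=-F_A .
\]
By the work of Tian \cite{Tian}, a sequence of such connections can lose energy along a Cayley cycle $Q$, in the form of ASD instantons on the normal spaces. Donaldson--Segal \cite{DS} and Haydys \cite{Haydys} explained why these bubbles should form a \textbf{Fueter section} $\fI$ of a bundle $\fM\to Q$ of framed instanton moduli spaces. Walpuski \cite{W} proved a converse: if $Q$ is an \emph{embedded} Cayley submanifold, $A_0$ is a $\Spin(7)$--instanton, and $A_0$, $Q$ and $\fI$ are unobstructed, then this degeneration occurs. Brendle's earlier construction \cite{Brendle} also concerns embedded submanifolds.

Unlike unobstructedness, embeddedness is not a matter of general position. Cayley submanifolds have half the dimension of $X$, so transverse double points persist under perturbation. A negative double point of an unobstructed Cayley submanifold can be smoothed by a Lawlor neck, but there is no such neck at a positive one; see Englebert \cite{Eng2}. The purpose of this article is to glue in the presence of double points of either sign.

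Let $p$ be a transverse double point with preimages $p_1,p_2\in Q$. The framed instantons $\fI(p_1)$ and $\fI(p_2)$ have holonomy groups at infinity, both of which act on the fibre over $p$ of the bundle carrying $A_0$. We say that the instantons \textbf{commute} if these groups do. In this case their sum is a $\Spin(7)$--instanton $B_p$ on $T_pX$. Let $\cH^2_p$ be its $L^2$ obstruction space. Varying the two instantons gives a linear map into $\cH_p^2$, see Definition~\ref{D:matching}. Together these maps define the \textbf{matching map}
\[
 \fm\colon \ker F_\fI\to\cH^2:=\bigoplus\nolimits_p\cH^2_p ,
\]
where $F_\fI$ is the linearised Fueter operator. If $\fI$ is unobstructed, then the Fueter sections near $\fI$ form a family $\fI_t$, parametrised by small $t\in\ker F_\fI$.

\begin{theorem}\label{T:A}
Let $(X,\Phi)$ be a compact connected $\Spin(7)$--manifold and $G$ a compact semi-simple Lie group. Consider the following data:
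\begin{itemize}
\item an unobstructed $\Spin(7)$--instanton $A_0$ on a $G$--bundle $E_0$ over $X$,
\item a compact immersed Cayley submanifold $Q$, possibly disconnected, which is embedded except for transverse double points, and
\item an unobstructed Fueter section $\fI$ of an instanton moduli bundle $\fM\to Q$ associated with $E_0$, whose two values at each double point commute.
\end{itemize}
If there are positive double points, assume that $\fm$ is surjective. Then:
\begin{enumerate}
\item There are $\Lambda>0$, a $G$--bundle $E$ and smooth unobstructed $\Spin(7)$--instantons $A_\lambda$ on $E$, $\lambda\in(0,\Lambda]$, which realise $(A_0,\fI)$. They are irreducible if $A_0$ is. As $\lambda\to0$ they converge smoothly, up to gauge, to $A_0$ away from $Q$. Their magnifications by $1/\lambda$ converge to $\fI(x)$ at every embedded point $x$ of $Q$ and to $B_p$ at every double point $p$.
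\item If all double points are negative, then $(A_0,\fI_t)$ is realised by smooth $\Spin(7)$--instantons for every small $t$, whether or not the values of $\fI_t$ commute. In general, for every small $t_0\in\ker\fm$ there is a $t=t_0+o(|t_0|)$ such that $(A_0,\fI_t)$ is realised by a sequence of them.
\end{enumerate}
\end{theorem}

\begin{remark}
To \emph{realise} $(A_0,\fI)$ means to be asymptotic to the connections obtained by grafting $\fI$ into $A_0$, see Definition~\ref{D:realise}. As in \cite{W}, an instanton $A$ is unobstructed if $\pi_7\rd_A$ is surjective and irreducible if $\rd_A$ is injective on $\Omega^0$, and $\fI$ is unobstructed if $F_\fI$ is surjective. The last condition implies that $Q$ is unobstructed. If there are no double points, then (1) is the main theorem of \cite{W}.
\end{remark}

The sign of a double point enters through the following result. It holds at all angles and for all charges.

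\begin{theorem}\label{T:B}
If $p$ is negative, then $\cH^2_p=0$. If $p$ is positive, decompose $\fg\otimes\C=\bigoplus_\nu V_\nu\otimes W_\nu$ under the product of the two holonomy groups. Then
\[
 \dim\cH_p^2=\sum\nolimits_\nu c_2(V_\nu)\,c_2(W_\nu),
\]
where $c_2$ denotes the charge of the associated vector bundle over $S^4$.
\end{theorem}

For $G=\Sp(k)$ and charge one the hypotheses become explicit. Regard $E_0$ as a quaternionic vector bundle and suppose that $Q$ is spin. Let $\mathcal K$ be the kernel of the Dirac operator on $\Hom_\HH(S^+,E_0|_Q)$. A nowhere vanishing $\psi\in\mathcal K$ defines a Fueter section. At a positive double point there is an isometry $\sigma_p\colon S^+_{p_1}\to S^+_{p_2}$, canonical up to sign, see Remark~\ref{R:sigma}. Define $\mu_p\colon\mathcal K\to\R$ by
\[
 \mu_p(\psi):=\br{\psi(p_1),\psi(p_2)\sigma_p}.
\]

\begin{cor}\label{C:spinor}
Suppose that $A_0$ and $Q$ are unobstructed and that the above Dirac operator is surjective. Let $\psi\in\mathcal K$ be nowhere zero, with $\operatorname{im}\psi(p_1)\perp\operatorname{im}\psi(p_2)$ at every double point. If the functions $\mu_p$, for $p$ positive, have linearly independent differentials at $\psi$, then Theorem~\ref{T:A} applies to $\psi$.
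\end{cor}

One would like the theorem of \cite{W} to hold for immersed submanifolds with no condition at the double points. This is false, even for nearly commuting bubbles.

\begin{theorem}\label{T:C}
There is a compact $\Spin(7)$--manifold containing two Cayley $K3$ surfaces, meeting in four positive double points, with the following properties. For every $G$ the product connection is unobstructed, and every pair of framed instantons $(I_1,I_2)$ defines an unobstructed Fueter section. These data are realised by $\Spin(7)$--instantons only if $I_1$ and $I_2$ commute. Among pairs of centred $\Sp(k)$--instantons of charge one, those which are realised are cut out transversely by the four equations $\mu_p=0$.
\end{theorem}

The instantons we construct need not be direct sums.

\begin{example}\label{E:torus}
The flat torus $\R^8/\Z^8$ carries $\Spin(7)$--instantons with holonomy group $\Sp(2)$ which concentrate along $32$ Cayley tori with $64$ double points. They are not Hermitian Yang--Mills for any parallel orthogonal complex structure. See Section~\ref{S:examples}.
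\end{example}

We use the grafting construction of \cite{W}, but not its analysis in weighted H\"older spaces. Instead we work in $L^2$ and control the non-linearity by the Sobolev inequality in the four directions tangent to $Q$, in the spirit of Taubes \cite{Taubes}. Theorem~\ref{T:B} rests on two integral identities. The one for positive double points uses an auxiliary closed $4$--form, as does Lewis' comparison of $\Spin(7)$--instantons with Hermitian Yang--Mills connections \cite{Lewis}.

Intersecting instantons on $\R^8$ appear in the physics literature. Papadopoulos--Teschendorff \cite{PT} interpret solutions of Corrigan--Goddard--Kent \cite{CGK} as instantons along intersecting quaternionic planes, and note that two instantons can be added if their gauge groups are independent. In Nekrasov's crossed instantons \cite{Nekrasov} the ADHM data on two orthogonal complex planes are coupled by bilinear equations. These suggested the form of $\mu_p$.

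We do not treat bubbles which are far from commuting, and in particular we obtain nothing at double points for $G=\mathrm{SU}(2)$. This would require new model solutions on $\R^8$.

\section{Pairs of Cayley planes}\label{S:planes}

We identify vectors with covectors. Recall that $\Lambda^2\R^8=\Lambda^2_7\oplus\Lambda^2_{21}$ and that the instanton equation is $\pi_7F_A=0$. The orthogonal complement $N$ of a Cayley plane is Cayley, and $\Lambda^-N\subset\Lambda^2_{21}$. See \cite[Section 2]{W} for these facts.

Fix transverse Cayley planes $P_1,P_2$ and set $N_i:=P_i^\perp$. The planes $N_1,N_2$ are transverse and intersect with the same sign as $P_1,P_2$. In this section $(l,j,k)$ is a cyclic permutation of $(1,2,3)$. The following normal form is known, cf.~\cite{Eng1}.

\begin{prop}\label{P:normal}
There are an $\mathrm{SU}(4)$--structure with $\Phi=\frac12\omega^2+\operatorname{Re}\Omega$, a positive orthonormal basis $n_0,\dots,n_3$ of $N_1$ which is a unitary basis of $\C^4$, and angles $\phi_a\in(0,\pi)$ such that the $n_a':=e^{i\phi_a}n_a$ form a basis of $N_2$. If the intersection is positive, then $\sum\phi_a=2\pi$ and this basis is positive. If it is negative, then $\sum\phi_a=\pi$ and this basis is negative.
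\end{prop}

\begin{proof}
Restriction maps $\Lambda^2_7$ to the six-dimensional space $\Lambda^+N_1\oplus\Lambda^+N_2$. Choose $\omega$ of norm $2$ in the kernel. It is the K\"ahler form of an $\mathrm{SU}(4)$--structure inducing $\Phi$. The $N_i$ are Lagrangian and Cayley, hence special Lagrangian. The normal form of two transverse Lagrangian planes gives $n_a$ and $\phi_a$, and $e^{i\sum\phi_a}=\pm1$ is the orientation of $(n'_a)$. This is also the sign of the intersection, since $n_{0123}\wedge n'_{0123}=\prod\sin\phi_a\cdot\mathrm{vol}$. If $\sum\phi_a=3\pi$, then changing the signs of $\omega$ and of the $n'_a$ replaces $\phi_a$ by $\pi-\phi_a$.
\end{proof}

For a real bivector $\xi$ let $\xi_{ab}\in\C$ be the components, in the basis $(n_a)$, of its image in $\Lambda^2_\C\C^4$. Then
\begin{equation}\label{E:21}
 \xi\in\Lambda^2_{21}\iff \xi\perp\omega\ \text{ and }\ \xi_{0l}+\overline{\xi_{jk}}=0\ \text{ for } l=1,2,3.
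\end{equation}
The space $\Lambda^2_7$ is spanned by $\omega$ and the $\xi$ of type $(2,0)+(0,2)$ with $\xi_{0l}=\overline{\xi_{jk}}$.

\subsection{Positive pairs}

Set $\omega_l:=n_{0l}+n_{jk}$, $\omega_l':=n'_{0l}+n'_{jk}$ and $\theta_l:=\frac12(\pi-\phi_0-\phi_l)$. Then
\[
 \phi_0=\tfrac\pi2-\theta_1-\theta_2-\theta_3,\qquad \phi_l=\tfrac\pi2-\theta_l+\theta_j+\theta_k ,
\]
so $\sum|\theta_l|<\frac\pi2$. Choose $\vartheta_l>|\theta_l|$ with $\sum\vartheta_l=\frac\pi2$. Set $v_l:=\cot\vartheta_l$ and $v:=\sum v_l=v_1v_2v_3$. Define a $4$--form $\Psi$ and a quadratic form $\fq$ by
\[
 \Psi:=\sum\nolimits_l(v_j+v_k)\,\omega_l\wedge\omega_l',\qquad
 \tfrac12\,\xi\wedge\xi\wedge\Psi=\fq(\xi)\,n_{0123}\wedge n'_{0123}.
\]
Wedging with $\Psi$ annihilates $\Lambda^-:=\Lambda^-N_1\oplus\Lambda^-N_2$.

\begin{prop}\label{P:positive}
The form $\fq$ is positive definite on $\Lambda^2_{21}/\Lambda^-$.
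\end{prop}

\begin{proof}
Modulo $\Lambda^-$ write $\xi=\frac12\sum(\alpha_l\omega_l+\beta_l\omega_l')+\sum m_{ab}\,n_a\wedge n_b'$. Both $\fq$ and \eqref{E:21} decouple into four groups of variables: the $m_{aa}$ and, for each $l$, $(\alpha_l,\beta_l,m_{0l},m_{l0},m_{jk},m_{kj})$. Write $s_l=\sin\theta_l$ and $c_l=\cos\theta_l$.

In the first group set $2u_0=\sum m_{aa}$ and $2u_l=m_{00}+m_{ll}-m_{jj}-m_{kk}$. The form and the constraint $\xi\perp\omega$ are
\[
 -vu_0^2+\sum v_lu_l^2,\qquad c_1c_2c_3u_0=\sum c_ls_js_ku_l .
\]
Of the other groups it suffices to treat $l=1$. Set $2\gamma_\pm=\beta_1\pm\alpha_1$ and
\begin{align*}
 2u_0&=m_{01}-m_{10}-m_{23}+m_{32}, & 2u_1&=m_{01}-m_{10}+m_{23}-m_{32},\\
 2u_2&=m_{01}+m_{10}-m_{23}-m_{32}, & 2u_3&=m_{01}+m_{10}+m_{23}+m_{32}.
\end{align*}
The form is $(v_2+v_3)(\gamma_+^2-\gamma_-^2)-vu_0^2+\sum v_lu_l^2$. The real and imaginary parts of $e^{-i(\phi_0+\phi_1)/2}(\xi_{01}+\overline{\xi_{23}})=0$ are
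\[
 s_1\gamma_+-s_2s_3u_1+c_2c_3u_0=0,\qquad c_1\gamma_-+c_2s_3u_2+s_2c_3u_3=0 .
\]
Solve the three constraints for the variables with negative coefficient. By Cauchy--Schwarz, positivity follows from
\[
 \sum_l\frac{\tan^2\theta_j\tan^2\theta_k}{v_l}<\frac1v,\qquad
 \frac{s_1^2}{v_2+v_3}+\frac{s_2^2s_3^2}{v_1}<\frac{c_2^2c_3^2}{v},\qquad
 \frac{c_2^2s_3^2}{v_2}+\frac{s_2^2c_3^2}{v_3}<\frac{c_1^2}{v_2+v_3}.
\]
For $\theta=\vartheta$ these are equalities, because then $\sum\tan\theta_j\tan\theta_k=1$, $s_1=c_2c_3-s_2s_3$ and $v_2+v_3=c_1/(s_2s_3)$. In the region $|\theta_l|\le\vartheta_l$ the left-hand sides increase and the right-hand sides decrease with each $|\theta_l|$. For the last left-hand side this uses $v_2v_3>1$, which gives $\tan^2\theta_3<v_2/v_3$ and $\tan^2\theta_2<v_3/v_2$. Since $|\theta_l|<\vartheta_l$ for all $l$, the inequalities are strict.
\end{proof}

\begin{remark}\label{R:sigma}
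The isometry $\omega_l\mapsto\omega'_l$ does not depend on any choices. It is the unique orientation preserving isometry $R\colon\Lambda^+N_1\to\Lambda^+N_2$ minimising $\sum|\pi_7(\omega_l+R\omega_l)|^2$. Indeed, by \eqref{E:21} this amounts to maximising $\sum R_{ll}\cos2\theta_l$ over $\mathrm{SO}(3)$, and $\cos2\theta_j+\cos2\theta_k>0$. Its lift to the positive spinors of the $N_i$, which are those of the $P_i$, is $\sigma_p$.
\end{remark}

\subsection{Negative pairs}

Now let $\sum\phi_a=\pi$. Set
\[
 s_a:=\sin\phi_a,\qquad S_{ab}:=\sin(\phi_a+\phi_b),\qquad k_{ab}:=\frac{2s_0s_1s_2s_3}{3S_{ab}}-S_{ab}.
\]
If $\{a,b,c,d\}=\{0,1,2,3\}$, then $S_{ab}=S_{cd}>0$ and $k_{ab}=k_{cd}$.

\begin{prop}\label{P:negative}
For each $d$ the following form in the six variables $x_a,x_a'$, $a\ne d$, is positive definite. Here $c$ denotes the index different from $a,b,d$.
\begin{align*}
 \fq_d:={}&s_d\sum_a x_ax_a'+\sum_{a\neq b}s_cx_ax_b'+\sum_{a<b}k_{ab}(x_ax_b+x_a'x_b')\\
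 &-\frac1{s_d}\sum_a(s_ax_a-S_{ad}x_a')\cdot\sum_a(s_ax_a'-S_{ad}x_a).
\end{align*}
\end{prop}

\begin{proof}
By symmetry take $d=0$. Set $x_a^\pm=\frac12s_a(x_a\pm x_a')$, $g_a=S_{a0}/s_a$ and $\tau_\pm=\frac13(1\pm\cos\phi_0)$. Using $S_{a0}-s_a=2\sin\frac{\phi_0}2\cos(\phi_a+\frac{\phi_0}2)$ and $S_{a0}+s_a=2\cos\frac{\phi_0}2\sin(\phi_a+\frac{\phi_0}2)$ we find
\[
 \fq_0=2\tan\tfrac{\phi_0}2\,\br{x^+,G^+x^+}+2\cot\tfrac{\phi_0}2\,\br{x^-,G^-x^-},
 \qquad G^\pm_{aa}=g_a,\quad G^\pm_{ab}=\mp1+\tau_\pm/g_c .
\]
Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $g_a$. Since $g_a-e^{-i\phi_0}=e^{i\phi_a}s_0/s_a$, the number $e^{i\phi_0}\prod(g_a-e^{-i\phi_0})$ is real. This says $e_3=e_1-2\cos\phi_0$. Expanding the determinant therefore gives
\[
 \det G^\pm=\frac{\tau_\pm}{e_3}\bigl((2-\tau_\pm)e_2\mp2\tau_\pm e_1+2\tau_\pm^2\bigr).
\]
We have $g_ag_b=1+s_0s_c/(s_as_b)>1$. Hence $g_c\le g_c\sqrt{g_ag_b}\le\frac12g_c(g_a+g_b)$, and so $e_1\le e_2$. As $0<\tau_\pm<\frac23$, both determinants are positive on the whole simplex of angles. This simplex is connected. At $\phi_a=\frac\pi4$ both matrices are positive definite, since their diagonal entries are $\sqrt2$ and their off-diagonal entries are equal and lie in $(-1/\sqrt2,\sqrt2)$.
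\end{proof}

\section{Fueter sections and concentrating connections}

For a connection $A$ set
\[
 e(A):=2\pi_7F_A,\qquad L_A:=(\rd_A^*,2\pi_7\rd_A),\qquad D_A:=L_A\oplus L_A^* .
\]
Then $D_A$ is the Dirac operator on $\bS:=\Lambda^1\oplus\Lambda^0\oplus\Lambda^2_7$ twisted by the adjoint bundle. Throughout, $\|\cdot\|$ is the $L^2$ norm, $\br y:=(1+|y|^2)^{1/2}$, and $\chi$ is a cut-off function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Constants $c$ do not depend on the gluing parameters. We write $O_*(\br y^m)$ for a bound which persists under any number of applications of $\br y\nabla_y$ and of derivatives along $Q$ or in auxiliary parameters.

\subsection{The operator on a normal space}

Let $N$ be the normal space of a Cayley plane $P$. Clifford multiplication by $\mathrm{vol}_N$ splits $\bS$ into
\[
 \bS'=N\oplus\Lambda^2_4\quad\text{and}\quad\bS''=P\oplus\Lambda^0\oplus\Lambda^2_3,
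\]
where $\Lambda^2_3=\pi_7(\Lambda^2N)$ and $\Lambda^2_4$ is its complement in $\Lambda^2_7$. We write $u=u'+u''$ accordingly. Let $I$ be a framed ASD instanton on $N$, and let $D_v$ be the Dirac operator along $N$ twisted by $I$. It exchanges $\bS'$ and $\bS''$. Since $\Lambda^-N$ acts trivially on $\bS''$,
\begin{equation}\label{E:split}
 \|D_vu\|^2=\|D_vu'\|^2+\|\nabla u''\|^2 .
\end{equation}
The decaying solutions of $D_vu=0$ lie in $\bS'$ and are $O_*(\br y^{-3})$. They form a finite-dimensional space $K$. Its $1$--form part is the kernel of $\delta_I=(\rd_I^*,\rd_I^+)$, the tangent space of the framed moduli space $M$; see \cite[Section 3]{W}.

The Weitzenb\"ock formula, the bound $|F_I|\le c\br y^{-4}$, Hardy's inequality and Rellich's theorem give, for compactly supported $u$,
\begin{equation}\label{E:fibre}
 \inf_{\kappa\in K}\|(u-\kappa)/\br y\|\le c\|D_vu\| .
\end{equation}
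The flat Dirac operator on $\R^4\setminus\{0\}$ has no homogeneous solutions of degree in $(-3,0)$. The Fredholm theory on weighted spaces \cite{LM} therefore gives
\begin{equation}\label{E:solve}
 f=O_*(\br y^{-2}),\ f\perp K\quad\Longrightarrow\quad f=D_vu\ \text{ with }\ u=O_*(\br y^{-1}).
\end{equation}
We make $u$ unique by requiring $u\perp\br y^{-1}K$. As $\dim K$ is constant, both statements are locally uniform on $M$, and $u$ depends smoothly on parameters.

\subsection{Fueter sections}

Write points of $NQ$ as $(x,v)$ and set $r:=|v|$. Near the zero section we identify $NQ$ locally with $X$ by the exponential map. We identify $\bS$ and $E_0$ with their pull-backs from $Q$ by radial parallel transport.

By the Jacobi equation, the parallel extension of a normal vector is its vertical lift up to $O(r^2)$. That of a tangent vector is its horizontal lift up to a horizontal term $O(r)$ and a term $O(r^2)$. It follows that $\pi_7=\pi_7^0+O(r)$, with $\pi_7^0$ pulled back from $Q$, and that $\pi_7=O(r^2)$ on vertical anti-self-dual forms. It also follows that
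\begin{equation}\label{E:expand}
 D_A=D_h+D_v+O(r)\nabla_h+O(r^2)\nabla_v+O(r),
\end{equation}
where $h$ and $v$ stand for horizontal and vertical. There is no term $O(1)$, because the second fundamental form contributes only through the mean curvature, which vanishes.

We recall the following from \cite[Section 4]{W}, \cite{DS} and \cite{Haydys}. The bundle $\fM$ has fibre $M$ and is associated with $NQ$ and $E_0|_Q$. A section $\fI$ determines a connection $I(\fI)$ over $NQ$. It represents $\fI(x)$ on $N_xQ$, is asymptotic to $A_0|_Q$, and has mixed curvature $F^{1,1}=\nabla\fI$. The spaces $K$ form a bundle over $Q$; let $\Pi$ be the fibrewise $L^2$ projection onto it. The Fueter operator is $\mathfrak F(\fI)=2\pi_7^0F^{1,1}\in\Gamma(K)$. At a Fueter section its linearisation satisfies
\[
 \hat D:=\Pi D_h\Pi=F_\fI\oplus F_\fI^*.
\]

In the radial gauge from infinity, with fibre coordinate $y$, we have $I(\fI)=A_0|_Q+i$ and
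\begin{equation}\label{E:decay}
 i^{0,1},\,F^{1,1}=O_*(\br y^{-3}),\qquad i^{1,0},\,F^{2,0}-F_{A_0|_Q}=O_*(\br y^{-2}),\qquad F^{0,2}=O_*(\br y^{-4}).
\end{equation}
Indeed, $i^{0,1}$ is smooth at $\infty\in S^4$, with co-closed leading term $f_{ab}y^a\rd y^b/|y|^4$, $f$ skew. The components of $i^{1,0}$ put $F^{1,1}$ into Coulomb gauge, so they are decaying solutions of $\Delta_I\xi=O_*(\br y^{-5})$. For a smooth family of sections we identify the underlying bundles, respecting the radial gauge on $|y|\ge\frac12$.

Let $I_\lambda(\fI)$ be the pull-back of $I(\fI)$ under $y=v/\lambda$. Write $A_0=A_0|_Q+a_0$, so that $a_0=O(r)$. Fix a small $\zeta>0$ and set $\chi^+:=1-\chi(r/\zeta)$. The \textbf{graft} of \cite[Section 5.1]{W} is
\begin{equation}\label{E:graft}
 A_0\#_\lambda\fI:=A_0+\chi^+(A'-A_0),\qquad A':=I_\lambda(\fI)+\chi(|y|)\,a_0 .
\end{equation}

\begin{definition}\label{D:realise}
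A family or sequence of connections $A_\lambda$ over $X$, with $\lambda\to0$, \textbf{realises} $(A_0,\fI)$ if for every neighbourhood $U$ of the double points there are bundle isomorphisms over $X\setminus U$ under which
\[
 \|A_\lambda-A_0\#_\lambda\fI\|_{L^2(X\setminus U)}=o(\lambda).
\]
\end{definition}

Here $\zeta$ is taken small depending on $U$. Changing $\zeta$ moves the graft by $O(\lambda^2)$, whereas changing $\fI$ moves it by an amount of order $\lambda$.

\subsection{Concentrating sequences}

\begin{definition}
Let $Z$ be a properly embedded submanifold of an $8$--manifold $Y$. Let $\Phi_n\to\Phi$ be torsion-free $\Spin(7)$--structures for which $Z$ is Cayley. Connections $A_n$ \textbf{concentrate along $Z$} with limit $(A_\infty,\fI)$ if:
\begin{itemize}
\item away from $Z$ they converge to a connection $A_\infty$ which is smooth on $Y$, and
\item near each compact part of $Z$ we have $A_n=I_{\epsilon_n}(\fI_n)+w_n$, where $\epsilon_n\to0$, $|w_n|\le cr+o(1)$, $\fI_n\to\fI$, and the connections at infinity converge to $A_\infty|_Z$.
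\end{itemize}
Convergence is smooth on compact sets. The limit is \textbf{flat} if $Y=\R^8\setminus\{0\}$ with the standard structure, $Z=(P_1\cup P_2)\setminus\{0\}$, $A_\infty$ is the product connection and $\fI$ is locally constant.
\end{definition}

\begin{prop}\label{P:adiabatic}
Let $A_n$ concentrate along $Z$ and write $D_n:=D_{A_n}$. Consider sections supported in a fixed compact set.
\begin{enumerate}
\item For $u$ supported near $Z$ and $n$ large, with derivatives defined by $I_{\epsilon_n}(\fI_n)$,
\[
 \|\nabla_hu\|+\|D_vu\|+\|r\nabla_vu\|+\|u''/r\|\le c(\|D_nu\|+\|u\|).
\]
\item If $\|u_n\|+\|D_nu_n\|$ is bounded, then there are compactly supported $u\in H^1(Y)$ and $\hat u\in H^1(Z,K)$ with the following property. Along a subsequence $u_n\to u$ in $L^2_{\rm loc}(Y\setminus Z)$ and, for every continuous $f>0$,
\[
 \|fu_n\|^2\to\|fu\|^2+\|f\hat u\|^2,\qquad
 \max\{\|fD_{A_\infty}u\|,\|f\hat D\hat u\|\}\le\liminf\|fD_nu_n\| .
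\]
\end{enumerate}
\end{prop}

\begin{proof}
We write $\epsilon=\epsilon_n$. For (1) we can ignore the bounded term $w_n$. Set $\mathcal N:=\|D_nu\|+\|u\|$. The curvature is $O((\epsilon+r)^{-2})$, so the Weitzenb\"ock formula for $(\epsilon^2+r^2)^{1/2}u$ gives $\|r\nabla u\|\le c\mathcal N$. By \eqref{E:expand}, $\|(D_h+D_v)u\|\le c\mathcal N$. With respect to the product measure on $NZ$,
\[
 \|(D_h+D_v)u\|^2=\|D_hu\|^2+\|D_vu\|^2+\br{F^{1,1}\cdot u,u}.
\]
The operator $F^{1,1}\cdot$ exchanges $\bS'$ and $\bS''$, and its norm is at most $c\epsilon^2(\epsilon+r)^{-3}\le c/r$. By Hardy's inequality and \eqref{E:split}, $\|u''/r\|\le\|D_vu\|$. Hence the last term is at most $c\|D_vu\|\|u\|$ in absolute value. Since $F^{2,0}$ is bounded and the curvature of $NZ$ acts by $O(r)\nabla_v$,
\[
 \|D_hu\|^2\ge\|\nabla_hu\|^2-c\|u\|(\|u\|+\|r\nabla_vu\|).
\]
This proves (1).

For (2), Rellich's theorem gives $u$ and the bound on $D_{A_\infty}u$ away from $Z$. Since $u\in L^2$ and $Z$ has codimension four, cutting off test sections shows that the distribution $D_{A_\infty}u$ has no part on $Z$. Thus $u\in H^1$.

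Now cut $u_n$ off to a tube and regard it as a section over $NZ$. Let $\Pi_n$ be the projection onto the fibrewise kernel $K_n$ of $D_v$. After rescaling, $K_n$ converges to $K$. It has local orthonormal frames with
\begin{equation}\label{E:frames}
 |\kappa|+|\nabla_h\kappa|\le c\epsilon(\epsilon+r)^{-3}.
\end{equation}
By (1) the coefficients of $\Pi_nu_n$ are bounded in $H^1(Z)$, so they subconverge in $L^2$ to some $\hat u\in H^1$. By \eqref{E:fibre}, $u_n=\kappa_n+q_n$ with $\kappa_n$ a section of $K_n$ and $\|q_n/(\epsilon+r)\|\le c$. Most of the mass of $\kappa_n$ lies in $r<1$, so $\kappa_n$ and $q_n$ are bounded in $L^2$. On each fibre \eqref{E:frames} gives $\|(\epsilon+r)\kappa\|_{L^2(r<1)}+\|\kappa\|_{L^2(r>1)}\to0$. Hence $\|\Pi_nq_n\|\to0$ and
\begin{equation}\label{E:noneck}
 \limsup\|u_n-\Pi_nu_n\|_{L^2(r<\delta)}\le c\delta\quad\text{for all }\delta>0.
\end{equation}
This implies the convergence of $\|fu_n\|$.

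Finally, let $\varphi$ be a test section of $K$ and $\varphi_n$ the corresponding section of $K_n$. We have $D_v\varphi_n=0$ and $\|r\varphi_n\|_{L^2(r<1)}\to0$. By \eqref{E:expand} and (1), and then by \eqref{E:frames} and \eqref{E:noneck},
\[
 \br{D_nu_n,\varphi_n}=\br{u_n,D_h\varphi_n}+o(1)=\br{\Pi_nu_n,D_h\varphi_n}+o(1)\to\br{\hat D\hat u,\varphi}.
\]
Since $\|\varphi_n/f\|\to\|\varphi/f\|$ on the tube, the last inequality follows.
\end{proof}

\begin{cor}\label{C:neck}
Suppose the limit is flat, and fix a compact subset of $\R^8\setminus\{0\}$. For large $n$, all $u$ supported in this set and $s\in\{0,1\}$,
\[
 \||z|^{s-1}u\|\le2\||z|^sD_nu\| .
\]
\end{cor}

\begin{proof}
For a flat Dirac operator $D$ on $\R^4$ or $\R^8$ this holds with constant $1$. For $s=0$ it is Hardy's inequality. For $s=1$ write $u=Dw$ with $\|w/|z|\|\le\|u\|$ and use $\|u\|^2=\br{Du,w}$. A normalised sequence of counterexamples would thus give $1\le\frac14+\frac14$ by Proposition~\ref{P:adiabatic}(2).
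\end{proof}

We patch such estimates with the usual logarithmic partition of unity. Let $\varrho>0$ have bounded gradient, let $\ell\ge1$, and set $\eta_j:=\eta(\ell^{-1}\log\varrho-j)$. Here $\eta$ is supported in $(-1,1)$ and chosen so that $\sum_{j\in\Z}\eta_j^2=1$. Then
\begin{equation}\label{E:IMS}
 \sum\nolimits_j\|\varrho^sD(\eta_ju)\|^2\le2\|\varrho^sDu\|^2+c\ell^{-2}\|\varrho^{s-1}u\|^2 .
\end{equation}

\section{The model at a double point}\label{S:model}

Let $y_i\colon\R^8\to N_i$ be the orthogonal projections. They are coordinates on $\R^8$, with $\rd y_1^a=n_a$ and $\rd y_2^a=n_a'$. Let $I_1,I_2$ be commuting framed instantons on $N_1,N_2$. Each reduces to the closure $H_i$ of its holonomy group. The homomorphism $H_1\times H_2\to G$ yields a connection $B=I_1+I_2$ over $\R^8$. Its curvature $F_{I_1}+F_{I_2}$ lies in $\Lambda^-N_1\oplus\Lambda^-N_2$, so $B$ is a $\Spin(7)$--instanton.

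Write $\nabla_a$ and $\nabla'_a$ for the covariant derivatives in $y_1^a$ and $y_2^a$. Then $[\nabla_a,\nabla'_b]=0$, and hence
\begin{equation}\label{E:swap}
 \br{\nabla_af,\nabla_b'g}=\br{\nabla'_bf,\nabla_ag}.
\end{equation}
Set $\varrho:=\br z$ and $\chi_i:=\chi(|y_i|)$. Let $\fD$ be the completion of the compactly supported $1$--forms in the norm $\|L_Ba\|+\|a/\varrho\|$. In this section $\cH^2$ denotes the $L^2$ kernel of $L_B^*$. Its elements have all derivatives in $L^2$. Their $\Omega^0$ component is harmonic, hence zero.

\begin{prop}\label{P:fredholm}
The operator $L_B\colon\fD\to L^2$ is Fredholm with cokernel $\cH^2$. For $a=p+q$ with $p=\sum p_an_a$ and $q=\sum q_an'_a$, the norm of $\fD$ is equivalent to
\begin{equation}\label{E:norm}
 \|\delta_{I_1}p\|+\|\nabla'p\|+\|\delta_{I_2}q\|+\|\nabla q\|+\|a/\varrho\|,
\end{equation}
where $\nabla=(\nabla_a)$ and $\nabla'=(\nabla'_a)$.
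\end{prop}

\begin{proof}
Under shrinking, $B$ concentrates with flat limit. Fix a large $\ell$. Corollary~\ref{C:neck} and \eqref{E:IMS} give $\|\varrho^{s-1}u\|\le c\|\varrho^sD_Bu\|$ for $u$ supported outside a large ball. Thus for all compactly supported $u$ and some $R$,
\[
 \|\varrho^{s-1}u\|\le c(\|\varrho^sD_Bu\|+\|u\|_{L^2(\varrho<R)}).
\]
For $s=0$ this shows that $L_B$ has closed range and finite-dimensional kernel. For $s=1$ it extends to $\cH^2$ by cutting off, and shows that $\dim\cH^2<\infty$.

Write $D_B=D_1+D_2$, where $D_i$ contains the derivatives in $y_i$. Using cut-off functions with gradient $O(1/\varrho)$, split $a$ into pieces supported in dyadic shells and near $P_1$, near $P_2$, or away from both. Near $P_1$ the horizontal derivatives are the $\nabla'_a$, up to $O(\varrho^{-3})$. There Proposition~\ref{P:adiabatic}(1) controls $D_2$, and hence $D_1$. The same applies near $P_2$. On the remaining pieces, and on any fixed ball, elliptic estimates control the full gradient. Summing squares gives $\|D_1a\|+\|D_2a\|\le c\|a\|_\fD$. The $\bS''$ component of $a$ with respect to $N_1$ is the restriction of $q$ to $P_1$, which determines $q$. So \eqref{E:split} controls $\nabla q$ and then $\delta_{I_1}p$. The other two terms are symmetric. Conversely, $L_Ba$ is a constant linear combination of the four derivatives in \eqref{E:norm}.
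\end{proof}

\subsection{Proof of Theorem \ref{T:B} for negative pairs}

Let $b\in\cH^2$. By the description of $\Lambda^2_7$ after \eqref{E:21}, $b$ is the sum of a multiple of $\omega$ and a form of type $(2,0)+(0,2)$ with components
\[
 i\bigl(p_{ab}+e^{i(\phi_a+\phi_b)}q_{ab}\bigr).
\]
Here $p$ and $q$ are real and skew, $p$ is anti-self-dual and $q$ is self-dual in the indices $0,1,2,3$. In the same sense $[\nabla_a,\nabla_b]$ is anti-self-dual. The curvature $[\nabla'_a,\nabla'_b]$ is self-dual, because $(n_a')$ is a negative basis. Let $f$ be the suitably normalised coefficient of $\omega$. The equation $\rd_B^*b=0$ reads
\[
 (\nabla_c+e^{i\phi_c}\nabla'_c)f+\sum\nolimits_a(\nabla_a+e^{-i\phi_a}\nabla'_a)(p_{ac}+e^{i(\phi_a+\phi_c)}q_{ac})=0 .
\]
Without summation, set $m_{ac}:=\nabla_aq_{ac}$ and $m'_{ac}:=\nabla'_ap_{ac}$. Also set $\alpha_c:=\nabla_cf+\sum_a\nabla_ap_{ac}$ and $\beta_c:=\nabla'_cf+\sum_a\nabla'_aq_{ac}$. Taking the imaginary part of the equation, before and after division by $e^{i\phi_c}$, gives
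\begin{equation}\label{E:ab}
 s_c\beta_c=\sum\nolimits_a(s_am'_{ac}-S_{ac}m_{ac}),\qquad
 s_c\alpha_c=\sum\nolimits_a(s_am_{ac}-S_{ac}m'_{ac}).
\end{equation}

We compute $\sum s_c\br{\alpha_c,\beta_c}$ from the definitions. By \eqref{E:swap} and \eqref{E:ab} the terms containing $f$ add up to
\[
 \sum_c\Bigl\langle\nabla_cf,\,s_c\beta_c-\sum_as_am'_{ac}\Bigr\rangle
 =-\sum_{a,c}S_{ac}\br{\nabla_cf,\nabla_aq_{ac}}
 =\frac12\sum_{a,c}\br{[\nabla_a,\nabla_c]f,S_{ac}q_{ac}}.
\]
This vanishes, since $S_{ac}q_{ac}$ is self-dual. By \eqref{E:swap} the remaining terms are $s_c\br{\nabla'_bp_{ac},\nabla_aq_{bc}}$. If $a,b,c,d$ are distinct, then the duality properties of $p$ and $q$ turn this into $s_c\br{m'_{bd},m_{ad}}$. Therefore
\begin{equation}\label{E:id1}
 \sum_ds_d\br{\alpha_d,\beta_d}=\sum_d\Bigl(s_d\sum_a\br{m_{ad},m'_{ad}}+\sum_{a\ne b}s_c\br{m_{ad},m'_{bd}}\Bigr).
\end{equation}
Next, integration by parts gives
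\[
 \br{m_{02},m_{12}}+\br{m_{03},m_{13}}+\br{m_{20},m_{30}}+\br{m_{21},m_{31}}
 =\br{([\nabla_0,\nabla_1]+[\nabla_2,\nabla_3])q_{02},q_{03}}=0 .
\]
The same sum for $m'$ equals $\br{([\nabla'_2,\nabla'_3]-[\nabla'_0,\nabla'_1])p_{02},p_{03}}=0$. Permuting $1,2,3$ cyclically and using $k_{ab}=k_{cd}$, we obtain
\begin{equation}\label{E:id2}
 \sum_d\sum_{a<b}k_{ab}\bigl(\br{m_{ad},m_{bd}}+\br{m'_{ad},m'_{bd}}\bigr)=0 .
\end{equation}
Together, \eqref{E:ab}, \eqref{E:id1} and \eqref{E:id2} say that $\sum_d\int\fq_d(m_{\cdot d},m'_{\cdot d})=0$. By Proposition~\ref{P:negative}, $m=m'=0$. Up to sign these are all the components of $\nabla q$ and $\nabla'p$. As $p,q\in L^2$, both vanish. Then \eqref{E:ab} gives $\nabla f=0$, so $b=0$.\qed

\subsection{Proof of Theorem \ref{T:B} for positive pairs}

Since $F_B\wedge\Psi=0$, Stokes' theorem gives
\begin{equation}\label{E:stokes}
 \int\fq(\rd_Bu+\rd_Ba)=\int\fq(\rd_Bu)
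\end{equation}
whenever $a$ has compact support and $\rd_Bu$ is in $L^2$ modulo $\Lambda^-$. By \eqref{E:norm} this extends to $a\in\fD$.

Suppose $a=p+q\in\fD$ and $L_Ba=0$. By \eqref{E:stokes} with $u=0$ and Proposition~\ref{P:positive}, $\rd_Ba\in\Lambda^-$. In particular $\nabla_aq_b=\nabla'_bp_a$. Set $\alpha:=\sum\nabla_ap_a$ and $\beta:=\sum\nabla_a'q_a$. Then $\br{\alpha,\beta}=\|\nabla q\|^2$ by \eqref{E:swap} and density. The equation $\rd_B^*a=0$ says $\alpha+\beta=-2\sum\cos\phi_a\nabla_aq_a$. For a $1$--form $w$ on $N_1$ the Weitzenb\"ock formula reads $\|\rd_{I_1}^*w\|^2+2\|\rd_{I_1}^-w\|^2=\|\nabla w\|^2$. Taking $w_a=\cos\phi_a\,q_a$, we get
\[
 \|\nabla q\|^2\le\tfrac14\|\alpha+\beta\|^2\le\max\nolimits_a\cos^2\phi_a\,\|\nabla q\|^2 .
\]
Thus $\nabla q=0$ and $\nabla'p=0$. Since $a/\varrho\in L^2$, it follows that $a=0$.

Hence $\dim\cH^2=-\operatorname{index}L_B$. Deform the angles linearly to $\phi_a=\frac\pi2$, keeping $I_1$ and $I_2$ fixed in the coordinates $y_i^a$. By \eqref{E:norm} the space $\fD$ does not change and $L_B$ varies continuously, so the index is constant. For orthogonal planes $D_1$ and $D_2$ anticommute. The complexified $L^2$ kernel of $D_B$ is then $\bigoplus K(V_\nu)\otimes K(W_\nu)$, where $K(V)$ is the space of $L^2$ harmonic spinors on $\R^4$ twisted by $V$. This space has dimension $c_2(V)$. The whole kernel lies in $\Lambda^2_4$, the intersection of the two spaces $\bS'$, and so equals $\cH^2\otimes\C$.\qed

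\subsection{The matching map}

On the support of $\chi_2$ we put $I_2$ into radial gauge. This identifies the bundle of $B$ with that of $I_1$, and $B=I_1+O(\br{y_2}^{-3})$. The same applies with the indices exchanged. For $\hat I_i\in\ker\delta_{I_i}$ the form $u:=\chi_2\hat I_1+\chi_1\hat I_2$ therefore satisfies
\[
 \pi_7\rd_Bu=O(\br{y_1}^{-3}\br{y_2}^{-3})\in L^2 .
\]

\begin{definition}\label{D:matching}
$\fm(\hat I_1,\hat I_2)$ is the $L^2$ projection of $2\pi_7\rd_Bu$ to $\cH^2$.
\end{definition}

\begin{remark}\label{R:change}
This projection is unchanged if we add an exact form to $u$, since $\pi_7\rd_B\rd_B=0$. It is also unchanged if we add a form $w$ with $w/\varrho\in L^2$ and $\pi_7\rd_Bw\in L^2$. To see this, integrate by parts against an element of $\cH^2$ cut off on a large dyadic shell.
\end{remark}

\begin{proof}[Proof of Corollary \ref{C:spinor}]
By the ADHM construction, the centred framed $\Sp(k)$--instantons of charge one form the flat space $(\Hom_\HH(S^+,\HH^k)\setminus\{0\})/\pm1$. Here $\psi$ corresponds to the one-instanton of scale $|\psi|$, with its fibre $S^+$ at infinity embedded by $\psi/|\psi|$. As for $k=1$ in \cite[Section 4]{W}, the Fueter operator lifts to the sum of the Dirac operator and the deformation operator of $Q$. It remains to show that, for a positive pair, $\fm$ is a non-zero multiple of $\rd\mu$.

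Identify $N_i$ and its positive spinors with $\HH$ using the coordinates $y_i^a$, so that $\sigma=1$. Let $\ell_i=\HH$ be the image of $\psi_i$. The only summand of $\fg$ on which both holonomy groups act non-trivially is $\Hom_\HH(\ell_2,\ell_1)=\HH$. The proof of Theorem~\ref{T:B} applies to each summand, so $\cH^2$ is a line of forms with values in this one. Variations with values in other summands are annihilated by $\fm$ and by $\rd\mu$. The remaining variations rotate $\psi_i$ by $h_i\in\HH\subset\fg$. On these, $\rd\mu$ is a non-zero multiple of $\operatorname{Re}(h_1-h_2)$.

Write $I_i=\operatorname{Im}(\bar y_i\rd y_i)/(|\psi_i|^2+|y_i|^2)$. The section $\nu_i:=\bar y_i(|\psi_i|^2+|y_i|^2)^{-1/2}$ is harmonic, equals the framing up to $O(|y_i|^{-2})$, and satisfies
\[
 \rd_{I_i}\nu_i=|\psi_i|^2(|\psi_i|^2+|y_i|^2)^{-3/2}\,\rd\bar y_i .
\]
By Remark~\ref{R:change} we can compute $\fm$, up to sign, from
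\[
 (\rd_B\nu_1)h_1\bar\nu_2+\nu_1h_2\,\rd_B\bar\nu_2=u_{h_1-h_2}+\rd_B(\nu_1h_2\bar\nu_2),\qquad u_h:=(\rd_B\nu_1)h\bar\nu_2 .
\]
Modulo $\Lambda^-$, the form $\rd_Bu_h$ is a non-vanishing $L^2$ function times $\rd\bar y_1\wedge h\,\rd y_2$. For $h=1$ its four real components are the four directions called $u_0$ in the proof of Proposition~\ref{P:positive}. Thus $\int\fq(\rd_Bu_h)<0$ for $h=1$. If $\fm$ vanished at $h=1$, there would be an $a\in\fD$ with $\rd_B(u_h+a)\in\Lambda^2_{21}$. This contradicts \eqref{E:stokes} and Proposition~\ref{P:positive}.

The kernel of $\fm$ in $\HH$ is therefore a hyperplane not containing $1$. Conjugating $y_1$, $y_2$ and the fibres by $i$, $j$ or $k$ preserves $\Phi$ and $B$, and acts on $h$ by conjugation. The only invariant hyperplane not containing $1$ is $\operatorname{Im}\HH$.
\end{proof}

\section{Approximate $\Spin(7)$--instantons}

From now until the end of Section~\ref{S:conclusion} we are in the situation of Theorem~\ref{T:A}. Let $T$ be a small closed ball about $0$ in $\ker F_\fI$. The implicit function theorem gives Fueter sections $\fI_t$, $t\in T$, with $\partial_t\fI_t|_{t=0}=\mathrm{id}$.

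Near a double point $p$ trivialise $E_0$ and the two normal bundles. The normal coordinates $v_1,v_2$ of the two sheets form a chart $z$ with values in $T_pX$. The tube $r<3\zeta$ overlaps itself exactly in the \textbf{boxes} $\{|v_1|,|v_2|<3\zeta\}$. Set $y_i:=v_i/\lambda$. Let $\rho$ equal $|z|$ near each double point and be smooth and positive elsewhere, and set
\[
 \varrho:=(1+\rho^2/\lambda^2)^{1/2}.
\]
\emph{Unless stated otherwise, norms and operators refer to the magnified metric $\lambda^{-2}g_\Phi$.} The symbols $r$, $y$, $\bS'$ and $\bS''$ refer to the nearest sheet.

\begin{prop}\label{P:approx}
For small $\lambda$ there are connections $A=A_{\lambda,t}$ on a fixed bundle $E$, smooth in $t\in T$, with the following properties.
\begin{enumerate}
\item $F_A$ and its derivatives are uniformly bounded. At each double point $A$ converges as $\lambda\to0$ to a connection $B_t$ on $\R^8$, smoothly on compact sets in $(y_1,y_2,t)$. Here $B_0=B_p$, and the projection of $\partial_te(B_t)|_{t=0}$ to $\cH^2$ is $\fm$.
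\item Let $\lambda_n\to0$ and $t_n\to t$. In the original metric and away from the double points, $A_{\lambda_n,t_n}$ concentrates along $Q$ with limit $(A_0,\fI_t)$. If we magnify the original metric by $1/\rho_n$ at a double point, where $\lambda_n\ll\rho_n\ll1$, then it concentrates with flat limit.
\item $e(A)=e^\times+e^\circ$. The term $e^\times$ is supported in the boxes, and it and all its derivatives in space and in $t$ are $O(\br{y_1}^{-3}\br{y_2}^{-3})$. Moreover, $\|e^\circ\|_{H^5}+\|\partial_te^\circ\|_{H^5}\le c/|\log\lambda|$.
\item $\partial_tA$ is the sum of a normal $1$--form of size $O(\br y^{-3})$ in the tube and a term $O(1/\varrho)$.
\item In the original metric and outside any fixed neighbourhood of the double points, $\|A_{\lambda,t}-A_0\#_\lambda\fI_{t'}\|\le c\lambda|t-t'|+o(\lambda)$.
\end{enumerate}
\end{prop}

Since $e(B_0)=0$, it follows from (1), (3) and dominated convergence that
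\begin{equation}\label{E:error}
 \|e(A_{\lambda,t})\|_{H^5}\le c|t|+o(1)\quad\text{as }\lambda\to0,\text{ uniformly in }t.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:approx}]
We correct the graft along $Q$, superpose the two sheets in each box, and then correct the result away from $Q$.

\step1{Correction along $Q$.}
In this step we work on $NQ$ with the original metric. For any section $\mathfrak J$ of $\fM$, the connection $A'$ of \eqref{E:graft} satisfies
\begin{equation}\label{E:e0}
 e(A')=\lambda^{-1}\mathfrak F(\mathfrak J)+e_0(\mathfrak J)+\lambda\,O_*(\br y^{-1}).
\end{equation}
Here $e_0(\mathfrak J)=O_*(\br y^{-2})$ is a function of $(x,y)$ which is independent of $\lambda$ and smooth in $\mathfrak J$. Indeed, on $|y|\ge2$,
\[
 F_{A'}=F_{A_0}+\lambda^{-2}F^{0,2}+\lambda^{-1}F^{1,1}+(F^{2,0}-F_{A_0|_Q})+[(\lambda^{-1}i^{0,1}+i^{1,0})\wedge a_0],
\]
with the components of $I(\mathfrak J)$ evaluated at $(x,y)$. Expand $\pi_7$ and $a_0$ in $v=\lambda y$. Then use \eqref{E:decay}, $\pi_7F_{A_0}=0$, and the fact that $\pi_7=O(r^2)$ on $F^{0,2}$. On $|y|\le2$ the difference $F_{A'}-F_{I_\lambda}$ is smooth in $(x,y,\lambda)$, and the same expansion applies.

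Using a right inverse of $F_{\fI_t}$, solve $F_{\fI_t}\hat\fI_t=-\Pi e_0(\fI_t)$ and take $\mathfrak J:=\exp_{\fI_t}(\lambda\hat\fI_t)$. Then $\lambda^{-1}\mathfrak F(\mathfrak J)+\Pi e_0(\mathfrak J)$ is a section of $K$ of size $O(\lambda)$. By \eqref{E:solve} there is a $1$--form $u=O_*(\br y^{-1})$ with $D_vu=-(1-\Pi)e_0(\mathfrak J)$ in the variable $y$. Set
\[
 A^\sharp:=A_0+\chi^+(A'+\lambda u-A_0).
\]
By \eqref{E:expand}, adding $\lambda u$ changes $e$ by $D_vu+\lambda O_*(\br y^{-1})$. The cut-off contributes $O(\lambda^2)$ on $\zeta\le r\le2\zeta$. Therefore
\begin{equation}\label{E:sharp}
 e(A^\sharp)=\lambda\,O_*(\br y^{-1}).
\end{equation}
Since $\lambda\br y\le c$, we have $A^\sharp-A_0=O_*(\br y^{-3})$ on $|y|\ge1$ in the magnified metric.

\step2{Superposition.}
In a box, Step 1 yields two connections $A^1$ and $A^2$. Let $I_i:=\fI(p_i)$. We identify the bundle of $A^i$ with the pull-back of the bundle of $I_i$ under $y_i$, so that on $|y_i|\ge1$ the trivialisation of $E_0$ corresponds to the radial gauge of $I_i$. To do so, trivialise the family of bundles over the fibres $N_xQ$ for $x$ near $p_i$. The resulting trivialisation of $E_0$ differs from the fixed one by $\exp(O(|v_i|))$, and we cut this discrepancy off in $\frac12\le|y_i|\le1$. Then $A^i-I_i$ is bounded with all derivatives. Moreover, $A^i$ converges on compact sets to a representative $I_{i,t}$ of $\fI_t(p_i)$ in radial gauge.

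Let $\bar I_i$ be the $H_i$--connection obtained by multiplying $I_i$, in radial gauge, by $\chi^+$. On the bundle of $B_p$ define
\[
 \tilde A:=(\bar I_1+\bar I_2)+\chi_2(A^1-\bar I_1)+\chi_1(A^2-\bar I_2)-\chi_1\chi_2A_0 ,
\]
where the last $A_0$ is the connection form in the fixed trivialisation. Where $\chi_2=1$,
\begin{equation}\label{E:sheet}
 \tilde A=A^1+(1-\chi_1)\bar I_2+\chi_1(A^2-A_0)=A^1+O(\br{y_2}^{-3}),
\end{equation}
and $\tilde A=A^1$ for $|v_2|\ge2\zeta$. The symmetric statements hold too. Hence $\tilde A$ extends to $X$, by $A^\sharp$ in the rest of the tube and by $A_0$ outside it. The underlying bundles for different $\lambda$ are isomorphic.

Let $\tilde e:=\chi_2e(A^1)+\chi_1e(A^2)$ in the boxes and $\tilde e:=e(\tilde A)$ elsewhere. Set $e^\times:=e(\tilde A)-\tilde e$. Where $\chi_1=\chi_2=1$ we have $e^\times=2\pi_7[(A^1-A_0)\wedge(A^2-A_0)]$. Together with \eqref{E:sheet} and \eqref{E:sharp} this gives the bound on $e^\times$.

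The limit at $p$ is $B_t=B_p+\chi_2(I_{1,t}-I_1)+\chi_1(I_{2,t}-I_2)$. As in \eqref{E:decay}, $\partial_tI_{i,t}|_{t=0}$ differs from its representative in $\ker\delta_{I_i}$ by $\rd_{I_i}\xi_i$ with $\xi_i=O(\br{y_i}^{-2})$. Since $\chi_2\rd_{I_1}\xi_1=\rd_B(\chi_2\xi_1)+O(\br{y_1}^{-2}\br{y_2}^{-3})$, Remark~\ref{R:change} gives the last assertion of (1).

\step3{Correction away from $Q$.}
We return to the original metric. By \eqref{E:sharp}, $|\nabla^k\tilde e|\le c\lambda^2(\lambda+r)^{-1-k}$. For $\delta>0$ let $\beta_\delta$ be the product of the functions $\chi(|v|/\delta)$ over the nearby sheets. Take $\delta:=1/|\log\lambda|$. As $A_0$ is unobstructed, a fixed right inverse gives a solution of
\[
 2\pi_7\rd_{A_0}w=-\beta_\delta\tilde e\quad\text{with}\quad\|w\|_{C^k}\le c\lambda^2|\log\lambda|^{N(k)}.
\]
Set $A:=\tilde A+\beta_\lambda w$. Since $|\tilde A-A_0|\le c\lambda^2r^{-3}$ on the support of $\beta_\lambda$,
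\[
 e^\circ:=e(A)-e^\times=(1-\beta_\delta)\tilde e+O\bigl(\lambda^4|\log\lambda|^N(\lambda+r)^{-3}\bigr).
\]
The two terms have $L^2$ norms $O(\lambda^2\delta)$ and $O(\lambda^3|\log\lambda|^N)$. The same holds after applying $(\lambda\nabla)^k$ and $\partial_t$. Magnification multiplies the $L^2$ norm of a $2$--form by $\lambda^{-2}$, which proves (3).

The added term does not affect (1). By \eqref{E:sheet}, near a sheet and for $\varrho\gg1$,
\[
 A=I_\lambda(\mathfrak J)+O(r+\lambda)+O(\lambda^2\rho^{-3})
\]
in the original metric. This and the bound on $A-A_0$ give (2). Assertions (4) and (5) follow from \eqref{E:decay}, \eqref{E:sheet} and the bounds on $u$ and $w$, using $\lambda\le c/\varrho$.
\end{proof}

\section{Linear analysis}

For a section $u$ of $\bS\otimes\fg_E$ and $A=A_{\lambda,t}$ set
\[
 \|u\|_\fX:=\|D_Au\|_{H^5}+\|u/\varrho\| .
\]

\begin{prop}\label{P:quadratic}
For small $\lambda$ and any parallel bilinear product,
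\[
 \|u_1\cdot u_2\|_{H^5}\le c\|u_1\|_\fX\|u_2\|_\fX .
\]
Moreover, $\|u''/\br y\|\le c\|u\|_\fX$ in the tube.
\end{prop}

\begin{proof}
Cover $X$ by unit balls $U_\nu$ with bounded overlap. As $H^5$ is an algebra in dimension eight, the first estimate follows from $\sum_\nu\|u\|_{H^5(U_\nu)}^4\le c\|u\|_\fX^4$. By interior regularity it suffices to show
\begin{equation}\label{E:L4}
 \sum\nolimits_\nu\|u\|^4_{L^2(U_\nu)}\le c\,\mathcal N(u)^4,\qquad \mathcal N(u):=\|D_Au\|+\|u/\varrho\| .
\end{equation}
Split $u$ into pieces $u_j$, each supported in a ball of radius a small fixed multiple of $\varrho$, using cut-off functions with gradient $O(1/\varrho)$. Then $\sum\mathcal N(u_j)^2\le c\,\mathcal N(u)^2$. So it suffices to prove \eqref{E:L4} and the second estimate for a single piece. Both are trivial where $\varrho$ is bounded.

Consider a piece near a sheet with $\varrho$ large. Propositions \ref{P:adiabatic}(1) and \ref{P:approx}(2) give
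\[
 \|\nabla_hu\|+\|u''/\br y\|\le c\,\mathcal N(u).
\]
The constant is uniform, because every sequence of such balls with $\varrho\to\infty$ has a subsequence covered by Proposition~\ref{P:approx}(2). Let $g(x)$ be the $L^2$ norm of $u$ on $N_xQ$. The Kato and Sobolev inequalities in dimension four give $\|g\|_{L^4}\le c\,\mathcal N(u)$. Cover $Q$ with bounded overlap by balls $W$ of a fixed radius, such that each $U_\nu$ lies over one of them. The balls over $W$ contribute at most $c(\int_Wg^2)^2\le c\int_Wg^4$ to \eqref{E:L4}. Now sum over $W$.

For a piece away from the sheets we have $\br y\ge\varrho/c$, and the full gradient is bounded by $c\,\mathcal N(u)$. The same argument applies with any coordinate projection to $\R^4$.
\end{proof}

For each $p$ choose a right inverse of the projection $L^2\to\cH^2_p$ with values in smooth compactly supported sections of $\Lambda^2_7\otimes\fg$. Transplant these to $X$, identifying $\Lambda^2_7$ by radial parallel transport from $p$. Let $\cH^0$ be the space of $A_0$--parallel sections of $\fg_{E_0}$. Embed it in $\Omega^0(X,\fg_E)$ by multiplying with $\lambda^4$ and a fixed non-negative bump function supported away from $Q$. Together these define a uniformly bounded map $J\colon\cH^0\oplus\cH^2\to H^5$.

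\begin{prop}\label{P:dual}
For small $\lambda$ and $|t|$,
\begin{equation}\label{E:dual}
 \|b\|\le c(\|\varrho L_A^*b\|+|J^*b|).
\end{equation}
Consequently $L_Aa+Jh=f$ has a solution with $\|a\|_\fX+|h|\le c\|f\|_{H^5}$ which is linear in $f$ and continuous in $t$.
\end{prop}

\begin{proof}
We prove \eqref{E:dual} in three regions, with a constant $C$ independent of their sizes.

\step1{Near the double points.}
By Proposition~\ref{P:fredholm}, $L_B\oplus J\colon\fD\oplus\cH^2_p\to L^2$ is surjective. By duality \eqref{E:dual} holds for $B$. Fix $R$. By Proposition~\ref{P:approx}(1) and the elliptic estimate, \eqref{E:dual} holds with twice the constant for $b$ supported in $\{\varrho\le R\}$, once $\lambda$ and $|t|$ are small depending on $R$.

\step2{Away from the double points.}
Here we use the original metric. The operators $L_{A_0}\oplus J|_{\cH^0}$ and $F_\fI$ are surjective from $H^1$ to $L^2$. Hardy's inequality bounds $\|\cdot/\rho\|$ by the $H^1$ norm on $X$ and on $Q$. By duality,
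\[
 \|u\|\le C'(\|\rho L_{A_0}^*u\|+|J^*u|),\qquad\|\hat u\|\le C'\|\rho F_\fI^*\hat u\| .
\]
Fix $R$. Then \eqref{E:dual} holds with constant $2C'$ for $b$ supported in $\{\rho\ge1/R\}$, once $\lambda$ and $|t|$ are small depending on $R$. Otherwise Proposition~\ref{P:adiabatic}(2), applied to normalised counterexamples, would give $1\le\frac14+\frac14$.

\step3{The intermediate region and patching.}
Fix $\ell$. By Corollary~\ref{C:neck} and Proposition~\ref{P:approx}(2) there is an $R_0$ such that $\|\eta_jb\|\le3\|\varrho L_A^*(\eta_jb)\|$ whenever $\eta_j$ is supported in $\{\varrho\ge R_0,\ \rho\le1/R_0\}$. We can assume that the image of $J$ vanishes on this region. Merge the remaining $\eta_j^2$ into two functions $\eta_{\rm in}^2$ and $\eta_{\rm out}^2$. Steps 1 and 2 apply to these. Summing and using \eqref{E:IMS} gives
\[
 \|b\|^2\le cC^2\bigl(\|\varrho L_A^*b\|^2+|J^*b|^2+\ell^{-2}\|b\|^2\bigr).
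\]
For large $\ell$ this is \eqref{E:dual}.

\step4{The right inverse.}
By \eqref{E:dual} the self-adjoint elliptic operator $L_A\varrho^2L_A^*+JJ^*$ is invertible. Let $b$ be the preimage of $f$, and set $a:=\varrho^2L_A^*b$ and $h:=J^*b$. Then
\[
 \|a/\varrho\|^2+|h|^2=\br{f,b}\le c\|f\|(\|a/\varrho\|+|h|).
\]
Since $L_Aa=f-Jh$, the bound follows.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{T:A}}\label{S:conclusion}

\step1{Reduction to finite dimensions.}
We apply the contraction mapping principle to $f=L_Aa+Jh\in H^5$. By \eqref{E:error} and Propositions \ref{P:quadratic} and \ref{P:dual}, for small $\lambda$ and $|t|$ we obtain a solution of
\[
 L_Aa+Jh+\bigl(0,e(A)+\pi_7[a\wedge a]\bigr)=0\quad\text{with}\quad\|a\|_\fX+|h|\le c|t|+o(1).
\]
It is smooth by elliptic regularity, and it is continuous in $t$. Let $\kappa_\lambda(t)$ be the $\cH^2$ component of $h$. Then
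\begin{equation}\label{E:reduced}
 e(A+a)=-J\kappa_\lambda(t).
\end{equation}
If all double points are negative, then $\cH^2=0$ by Theorem~\ref{T:B}, and $A+a$ is a $\Spin(7)$--instanton for every small $t$.

\step2{Solving $\kappa_\lambda(t)=0$.}
Let $b\in\cH^2$ have unit norm, and let $b_R$ be $b$ cut off in $R\le\varrho\le2R$. Set $\epsilon_R:=\|b\|_{L^2(\varrho\ge R)}$. For fixed large $R$ and $\lambda\to0$, Proposition~\ref{P:approx} gives
\begin{align*}
 \br{e(A),b_R}&=\br{\fm(t),b}+O(\epsilon_R|t|+|t|^2)+o(1),\\
 \|\varrho L_A^*b_R\|&\le c\epsilon_R+c_R|t|+o(1).
\end{align*}
Pair \eqref{E:reduced} with $b_R$. The term linear in $a$ is at most $\|a\|_\fX\|\varrho L_A^*b_R\|$, and the quadratic term is at most $c\|a\|_\fX^2$. Since $\epsilon_R\to0$ as $R\to\infty$,
\[
 \limsup_{\lambda\to0}\ \sup_{|t|\le s}|\kappa_\lambda(t)+\fm(t)|=o(s)\quad\text{as }s\to0 .
\]
Let $\mathfrak n$ be a right inverse of $\fm$, and let $\epsilon\in(0,1)$. Take $s$ small depending on $\epsilon$, then $\lambda$ small depending on $s$, and $t_0\in\ker\fm$ with $|t_0|\le s$. The continuous map $w\mapsto w+\kappa_\lambda(t_0+\mathfrak nw)$ preserves the ball $|w|\le\epsilon s$ in $\cH^2$. By Brouwer's theorem $\kappa_\lambda$ has a zero $t_\lambda$ with $|t_\lambda-t_0|\le c\epsilon s$. Let $A_\lambda$ be the corresponding instanton $A+a$.

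\step3{Convergence.}
In the original metric $\|a\|\le c\lambda^2$. By Proposition~\ref{P:approx}(5), $A_\lambda$ realises $(A_0,\fI_t)$ whenever $t_\lambda\to t$. Taking $s=|t_0|$ and a convergent subsequence proves part (2) for $t_0\ne0$.

For $t_0=0$ let $s$ tend to zero slowly with $\lambda$. Then $t_\lambda\to0$ and $\|a\|_\fX\to0$. Hence $a\to0$ in $H^5$ on unit balls, and smoothly by elliptic regularity. This gives the convergence of the magnifications. In the original metric $F_{A_\lambda}\to F_{A_0}$ in $L^2$ on compact subsets of $X\setminus Q$. So $\epsilon$--regularity \cite{Nakajima} gives smooth convergence to $A_0$ there, up to gauge.

\step4{Irreducibility and unobstructedness.}
Suppose that $L_{A_\lambda}^*b=0$ and $\|b\|=1$ along a sequence $\lambda\to0$. Interior regularity gives $\|b\|_{H^5}\le c$. Set $u:=\varrho b$. Then $\varrho L_A^*b$ is a bilinear expression in $a$ and $u$. By Proposition~\ref{P:quadratic}, $\|u\|_\fX\le c+c\|a\|_\fX\|u\|_\fX$. Thus $\|u\|_\fX\le c$ and $\|\varrho L_A^*b\|\to0$. By \eqref{E:dual}, $|J^*b|\ge1/c$. If $\cH^0=0$, this rules out $b\in\Omega^0$, which proves irreducibility.

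Now let $b\in\Omega^2_7$. Since $|J^*b|\ge1/c$, a subsequence converges weakly at the double points to a non-zero $b_\infty\in\cH^2$. Let $\dot A$ and $\dot e$ be the derivatives of $A_{\lambda,t}$ and $e(A_{\lambda,t})$ at $t_\lambda$ in a fixed direction $\dot t$. Then
\[
 0=\br{b,2\pi_7\rd_{A_\lambda}\dot A}=\br{b,\dot e}+2\br{b,[a\wedge\dot A]}.
\]
By Proposition~\ref{P:approx}(1) and (3) the first term tends to $\br{b_\infty,\fm(\dot t)}$. For the second we use Proposition~\ref{P:approx}(4), the inclusion $\pi_7(\Lambda^2N)\subset\bS''$, and Proposition~\ref{P:quadratic}:
\[
 |\br{b,[a\wedge\dot A]}|\le c\bigl(\|b\|\|a''/\br y\|+\|u''/\br y\|\|a/\varrho\|+\|b\|\|a/\varrho\|\bigr)\le c\|a\|_\fX\to0 .
\]
So $b_\infty$ is orthogonal to the image of $\fm$. This contradicts surjectivity, and hence $A_\lambda$ is unobstructed for small $\lambda$.\qed

\section{Proof of Theorem \ref{T:C} and Example \ref{E:torus}}\label{S:examples}

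In this section $A_0$ is the product connection, $NQ$ is flat and trivial, and $\fI$ is locally constant. We first check that Definition~\ref{D:realise} remembers the framings.

\begin{lemma}\label{L:framing}
Let $A_n$ realise $(A_0,\fI)$ and let $\fh_n\subset\fg_E$ be $A_n$--parallel subbundles. Away from $Q$ and from a fixed small neighbourhood of the double points, a subsequence converges in $L^2_{\rm loc}$ to a constant subspace $\fh\subset\fg$. Suppose that the restriction of $F_{A_n}$ to the normal discs of a component of $Q$ takes values in $\fh_n$. Then $\fh$ contains the holonomy algebra of the value $I$ of $\fI$ on that component.
\end{lemma}

\begin{proof}
Let $a_n$ be the difference between $A_n$ and the graft, and let $\Pi_n$ be the projection onto $\fh_n$. With respect to the graft, $|\nabla\Pi_n|\le c|a_n|$. So away from $Q$ a subsequence converges in $H^1_{\rm loc}$ to a constant projection $\Pi_\infty$.

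By Fubini's theorem there are normal discs of radius $\zeta$ on which $\int|a_n|^2\,\rd y\to0$ in the magnified metric, and on whose boundaries $\Pi_n\to\Pi_\infty$ in mean square. On these discs $\Pi_n$ subconverges in $H^1_{\rm loc}$ to an $I$--parallel projection $\tilde\Pi$. Integrating along rays and using $\int_1^\infty s^{-3}\,\rd s<\infty$ shows that $\tilde\Pi=\Pi_\infty$ in radial gauge. Finally, pair the equation $(1-\Pi_n)(F_I+\rd_Ia_n+\frac12[a_n\wedge a_n])=0$ with a test form and integrate by parts. In the limit $(1-\tilde\Pi)F_I=0$. The Ambrose--Singer theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Hitchin \cite{Hitchin} found a Ricci-flat $K3$ surface $S$ with a free isometric action of $\Gamma=\Z_2^2$. The quotient has $b^+=0$. Hence $\Gamma$ acts on the parallel self-dual forms as the group of diagonal matrices in $\mathrm{SO}(3)$. Let $\omega_l$ and $\omega_l'$ denote these forms on the two factors of $S\times S$. The forms
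\[
 \Psi:=\sum\omega_l\wedge\omega_l'\quad\text{and}\quad\Phi:=\mathrm{vol}+\mathrm{vol}'-\Psi
\]
descend to the diagonal quotient $X:=(S\times S)/\Gamma$, and $\Phi$ is a torsion-free $\Spin(7)$--structure. Co-closed sections of $\Lambda^2_7$ are parallel, and $X$ has no parallel $2$--forms. So the product connection is unobstructed.

The images $Q_1$ of $S\times\{x\}$ and $Q_2$ of $\{x\}\times S$ are embedded Cayley $K3$ surfaces with flat trivial normal bundles. They meet orthogonally and positively in four points. Constant sections of $\fM$ are Fueter sections. Their linearised operator is a sum of copies of the untwisted Dirac operator of $S$, which is surjective.

Suppose that instantons $A_n$ realise the constant section $(I_1,I_2)$. Removing small balls does not change $H^4(X)$. Hence the class of $\br{F_{A_n}\wedge F_{A_n}}$ is a combination of the Poincar\'e duals of $Q_1$ and $Q_2$. As $\Psi$ is closed and vanishes on both, $\int\br{F_{A_n}\wedge F_{A_n}}\wedge\Psi=0$. By Proposition~\ref{P:positive}, with $\theta_l=0$ and $\vartheta_l=\frac\pi6$, the curvature $F_{A_n}$ has no mixed component. Thus on $S\times S$ the connection is flat on every product of two paths. The holonomy algebras of the two slices through a point therefore commute and form parallel subbundles, which descend to $X$. By Lemma~\ref{L:framing}, $I_1$ and $I_2$ commute.

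Centred $\Sp(k)$--instantons of charge one are given by $\psi_1,\psi_2\in\HH^k\setminus\{0\}$. The four double points correspond to the elements of $\Gamma$, which act on $S^+$ by $\pm1,\pm i,\pm j,\pm k$. Up to sign, the $\mu_p$ are therefore the four components of $\psi_1^*\psi_2\in\HH$. Their differentials are independent, and they vanish exactly at the commuting pairs. These pairs are realised by Corollary~\ref{C:spinor}.
\end{proof}

\begin{proof}[Construction of Example \ref{E:torus}]
The coordinate planes $0123$, $4567$, $0145$ and $0246$ are Cayley. Let $\gamma_i\in\Spin(7)$ act as $-1$ on the $i$-th plane and as $+1$ on its complement. These generate $\Gamma=\Z_2^4$. Let $T_i\subset\R^8/\Z^8$ be a generic translate of the $i$-th coordinate torus. Its stabiliser is generated by $\gamma_i$. The union $Q$ of the four orbits consists of $32$ tori. Only tori from the first two orbits meet. This gives $64$ positive double points, on which $\Gamma$ acts freely.

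Take $G=\Sp(2)$. On $T_1,\dots,T_4$ take the constant sections given by $(1,0)$, $(0,1)$, $(1,1)$ and $(1,1)$ in $\HH^2$, and extend them equivariantly. We run the proof of Theorem~\ref{T:A} on $\Gamma$--invariant sections. The choices in Proposition~\ref{P:approx} are made at one double point in each orbit, and translation invariantly on one torus in each orbit. The right inverse in Proposition~\ref{P:dual} is then equivariant, and limits of invariant sections are invariant. So only the invariant parts of the three surjectivity hypotheses are needed.

These hold. First, $\Lambda^2_7$ has no invariant vectors. Second, the cokernel of $F_\fI$ over $T_i$ consists of constant $1$--forms along $T_i$ with values in $TM$, and $\gamma_i$ acts on it as $-1$. Third, the orbits of double points are represented by $T_1\cap\gamma T_2$ with $\gamma\in\br{\gamma_3,\gamma_4}$. This group acts on $\Lambda^+$ of the plane $0123$ as in the previous proof. Hence the $\mu_p$ are again the components of $\psi_1^*\psi_2$.

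We obtain instantons $A_\lambda$ realising these data. The holonomy algebras of the first three bubbles generate $\mathfrak{sp}(2)$, because $\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$ is a maximal subalgebra. By Lemma~\ref{L:framing}, $A_\lambda$ has holonomy group $\Sp(2)$ for small $\lambda$. Finally, suppose that $F_{A_\lambda}$ had type $(1,1)$ for some parallel orthogonal complex structure along a sequence $\lambda\to0$. A limit of these structures would preserve the curvature of each bubble, and hence each of the four planes. This is impossible, since the first, third and fourth planes intersect in a line.
\end{proof}

\end{document}
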